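# Regularity of Bernoulli convolutions associated with Salem numbers close to 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\beta<2$ be a Salem number close to $2$ whose degree is at most a small power of $1/(2-\beta)$. The largest real root of $x^n-x^{n-1}-\cdots-x+1$ is an example when $n$ is large. We prove that the Bernoulli convolution with parameter $1/\beta$ has a square-integrable density unless $\sum_{j<k}\|s\beta^j\|^2$ falls below $200\log k$ for some $s\in[1,\beta]$ and some large $k$. Conversely, a logarithmic lower bound for this sum is necessary if a biased convolution is to have such a density. The lower bound itself is not proved here, so absolute continuity remains conditional. Unconditionally, we show that every Salem number $\beta<2$ close to $2$ gives correlation dimension at least $1-(2-\beta)^{71/70}$, whereas the dimension deficit at the multinacci Pisot numbers has order $2-\beta$.

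## 1. Introduction

For $\beta\in(1,2)$ and $p\in(0,1)$, let $\nu_{\beta,p}$ be the law of $\sum_{j\ge1}\xi_j\beta^{-j}$, where the $\xi_j\in\{0,1\}$ are independent and $\mathbb P(\xi_j=1)=p$. Put $\nu_\beta=\nu_{\beta,1/2}$. Up to an affine map, $\nu_\beta$ is the Bernoulli convolution with parameter $1/\beta$.

The basic problem is to decide when $\nu_\beta$ is absolutely continuous. It is so for almost every $\beta$ [So], and it is singular when $\beta$ is a Pisot number [Er]. For algebraic $\beta$ the problem has recently been reduced to comparing the Garsia entropy with $\log\beta$ [CFMZ2], with one class left out: the *Salem numbers*. These are the real algebraic integers $\beta>1$ of degree $d\ge4$ whose other conjugates are $1/\beta$ and $d-2$ numbers of modulus one.

Salem numbers have long been suspected of giving singular measures, because $\widehat\nu_\beta$ has no power decay (see [PSS]). Let $\beta_n$, $n\ge4$, be the Salem number that is the largest real root of
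$$x^n-x^{n-1}-\cdots-x+1 .$$
Feng [Fe] showed that $\nu_{\beta_n}$ has a non-degenerate interval of local dimensions, and suggested that it might be singular for every $n$. This has been confirmed for the two quartic Salem numbers $\beta_4$ and $\beta_5$ [OA, CFMZ1].

In this paper we show that for large $n$ singularity could only come from a Diophantine anomaly. Write $\|x\|$ for the distance from $x$ to $\mathbb Z$. By Pisot's theorem, $\sum_{j\ge0}\|s\beta^j\|^2=\infty$ when $s\ne0$ and $\beta$ is not a Pisot number. We consider the following quantitative form of this statement:
$$\sum_{j=0}^{k-1}\|s\beta^j\|^2\ge200\log k\qquad\text{for all }s\in[1,\beta]\text{ and all }k\ge(2-\beta)^{-1/100}. \tag{1.1}$$
Our main result is the following.

**Theorem 1.1.** *There is $\varepsilon_0>0$ with the following property. Let $\beta\in(2-\varepsilon_0,2)$ be a Salem number of degree at most $(2-\beta)^{-1/200}$. If (1.1) holds, then $\nu_\beta$ is absolutely continuous with a density in $L^2(\mathbb R)$. The same is true of $\nu_{\beta,p}$ whenever $|p-\frac12|\le\frac1{13}\sqrt{2-\beta}$.*

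Since $2-\beta_n\sim3\cdot2^{-n}$, the theorem applies to $\beta_n$ for all large $n$. Apart from its constants, the hypothesis (1.1) is forced by the conclusion.

**Theorem 1.2.** *Let $\beta\in(1,2)$ be a Salem number. Suppose that $\nu_{\beta,p}$ has a density in $L^2(\mathbb R)$ for some $p\ne\frac12$. Then there are $c,C>0$ such that:*

(i) *$\sum_{j=0}^{k-1}\|s\beta^j\|^2\ge c\log k-C$ for all $s\in[1,\beta]$ and $k\ge1$.*

(ii) *If $F\in\mathbb Z[x]$ has degree at most $D$, where $D\ge2$, its coefficients have absolute values summing to $N$, and $F(\beta)\ne0$, then $|F(\zeta)|\ge D^{-CN^2}$ for some conjugate $\zeta$ of $\beta$ on the unit circle.*

We do not prove (1.1) for any Salem number, so we fall short of an unconditional example of absolute continuity. Part (ii) shows where the difficulty lies. We know of no lower bound polynomial in $D$ even for polynomials with five terms.

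There is a heuristic reason to expect (1.1) for $\beta_n$ with $n$ large. To keep $\|s\beta^j\|$ of size $k^{-1/2}$ for $k$ steps, the orbit must shadow that of an element of $\mathbb Q(\beta)$, with bounded denominator, having $d-2$ conjugates of that size. By the norm inequality, such an element has size at least of order $k^{(d-2)/2}$. The steps needed to reach it should contribute a multiple of $\log k$ that grows with $d$.

Our last result needs no Diophantine hypothesis and no bound on the degree. Let $\tau_\nu(q)$ denote the $L^q$ spectrum of $\nu$, as in [Fe], so that $\tau_\nu(2)$ is the correlation dimension.

**Theorem 1.3.** *There is $\varepsilon_0>0$ such that every Salem number $\beta\in(2-\varepsilon_0,2)$ satisfies*
$$\dim_H\nu_\beta\ge\tau_{\nu_\beta}(2)\ge1-(2-\beta)^{71/70}.$$

A deficit $O(2-\beta)$ is easy to obtain for all $\beta$, and this order is attained at the multinacci numbers. Every Pisot number is a limit of Salem numbers. Theorem 1.3 therefore shows that, at a multinacci number close to $2$, the dimension is discontinuous even along Salem numbers (Remark 4.1).

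We add some comments on earlier work.

- Breuillard and Varjú [BV, Problem 3] asked whether the Garsia entropy of a Salem number always equals $\log\beta$. It does not in degree four [CFMZ1]. Whether $\tau_{\nu_\beta}(2)=1$ for even one Salem number is recorded as unknown in [CFMZ3]. Numerical lower bounds at individual parameters are given in [KPV, CFMZ3].
- Feng and Wang [FW] proved that for each $\eta>0$ and all large $n$, $\nu_{\beta_n}$ has no density in $L^{3+\eta}$.
- Sums like the one in (1.1) control Fourier decay. Logarithmic decay is known for algebraic integers with a second conjugate outside the unit disc [BS]. For Salem numbers the known decay is slower than every iterated logarithm, and it cannot be faster than a power of the logarithm [MS].
- Counting frequencies with small rounding errors goes back to Erdős and Kahane (see [PSS]), and it is central in [CFMZ2]. Our lattice-point count is Garsia's [Ga]. Collision probabilities, their monotonicity in $p$ and the Plancherel–Pólya inequality are also used in [CFMZ3].

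We now describe the main idea. The difference of two digit sequences with the same value is a word in $\{0,\pm1\}$ that vanishes at $\beta$. For $\beta$ near $2$, such words are distributed almost like paths of a Markov chain that writes signed binary expansions. Since $1/\beta$ is a conjugate of $\beta$, this remains true when the word is read backwards.

The forward reading makes the law almost invariant under the switch $(0,1)\leftrightarrow(1,-1)$. The backward reading does the same for its mirror image. Together these switches force the letters to be locally almost independent, away from long constant strings. The first-order term in the growth rate of collisions then cancels, except on strings of zeros. There it is compensated by the entropy cost of rarely leaving such a string.

This settles the problem up to a rate much smaller than $2-\beta$. A small change of bias absorbs that rate, except at frequencies whose orbit stays near the integers for a long time. Those frequencies are controlled by (1.1).

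The paper is organized as follows. Section 2 deduces absolute continuity from (1.1) and a collision estimate. Section 3 proves the collision estimate. Section 4 contains the proofs of Theorems 1.1 and 1.3, and Section 5 the proof of Theorem 1.2.

## 2. A general scheme for absolute continuity

In Sections 2–4, $\varepsilon=2-\beta$ is sufficiently small, and $C$ and the implied constants are absolute. Put
$$B=\frac1{\beta-1},\qquad T(a)=\max\{B-|a|,0\},\qquad \kappa=\frac{\varepsilon}{40},\qquad \rho=\varepsilon^{71/70}.$$
Note that $\beta B=B+1$ and $B-1=\varepsilon B$.

For $0\le h<\frac12$ let $\varphi_h(x)=1-(1-2h)\sin^2\pi x$. With $\kappa(p)=2(p-\frac12)^2$, we have
$$|\widehat\nu_{\beta,p}(t)|^2=\prod_{j\ge1}\varphi_{\kappa(p)}(t\beta^{-j}). \tag{2.1}$$
Let $q(0)=\frac12+\kappa$ and $q(\pm1)=\frac14-\frac\kappa2$. This is the law of the difference of two independent digits whose bias satisfies $\kappa(p)=\kappa$, and its Fourier transform is $\varphi_\kappa$.

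For a word $\eta=\eta_1\cdots\eta_k\in\{0,\pm1\}^k$, write $q(\eta)=\prod_j q(\eta_j)$ and define its *states* by
$$a_0=0,\qquad a_j=\beta a_{j-1}-\eta_j .$$
The normalized exact and approximate collision probabilities are
$$U_k=\beta^k\sum_{\eta:\,a_k=0}q(\eta),\qquad V_k=\beta^k\sum_\eta q(\eta)\frac{T(a_k)}{T(0)} .$$

The main result of this section makes no arithmetic assumption on $\beta$ other than (1.1).

**Theorem 2.1.** *Suppose that $V_k\le Ce^{\rho k/2}$ for $1\le k\le\varepsilon^{-3}$ and that (1.1) holds. Then $\nu_{\beta,p}$ has a density in $L^2(\mathbb R)$ whenever $\kappa(p)\le\kappa/2$.*

*Proof.* Put $\varphi=\varphi_{\kappa(p)}$. Since $\sin^2\pi x\ge4\|x\|^2$,
$$\varphi(x)\le e^{-3\|x\|^2},\qquad \varphi(x)\le\varphi_\kappa(x)\,e^{-\varepsilon\|x\|^2/10}. \tag{2.2}$$

Let $\mathcal D_m$ be the partition of $\mathbb R$ into half-open dyadic intervals of length $2^{-\lceil m\log_2\beta\rceil}$. This length lies in $(\beta^{-m}/2,\beta^{-m}]$. For $m\le m'$ and $S\subset\mathbb R$, define
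$$\Lambda_{m,m'}(S)=\sup_{I\in\mathcal D_m}\ \sum_{J\in\mathcal D_{m'},\,J\subset I}\ \sup_{s\in J\cap S}\ \prod_{m\le j<m'}\varphi(s\beta^j),$$
with $\sup\emptyset=0$. Define $\Lambda^*_{m,m'}$ in the same way with $\varphi_\kappa$ in place of $\varphi$. The partitions are nested, so
$$\Lambda_{m,m''}(S\cap S')\le\Lambda_{m,m'}(S)\,\Lambda_{m',m''}(S'), \tag{2.3}$$
and likewise for $\Lambda^*$. We proceed in four steps.

*Step 1. We have $\Lambda^*_{m,m'}(\mathbb R)\le Ce^{\rho(m'-m)}$.*

Let $\ell=m'-m$. The substitution $t=s\beta^m$ turns $I$ into a subinterval of some $[t_0,t_0+1]$, and turns the sets $J$ into intervals of length at least $\beta^{-\ell}/2$. We have $\prod_{j<\ell}\varphi_\kappa(t\beta^j)=|F(t)|^2$, where $F$ is an exponential sum with frequencies in $[0,B\beta^\ell]$.

Fix a Schwartz function $\psi$ with $|\psi|\ge1$ on $[0,1]$ and with $\widehat\psi$ supported in $[0,\frac14]$. Put $f(t)=F(t)\psi(t-t_0)$. The inequality
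$$\sup_J|f|^2\le|J|^{-1}\int_J|f|^2+2\int_J|ff'|$$
and Bernstein's inequality give
$$\sum_J\sup_J|f|^2\le C\beta^\ell\|f\|_2^2\le C\beta^\ell\sum_{\eta:\,|a_\ell|\le1/4}q(\eta)\le CV_\ell .$$
The middle inequality follows by expanding $|F|^2$, since the Fourier transform of $|\psi|^2$ is supported in $[-\frac14,\frac14]$.

Thus $\Lambda^*_{m,m'}(\mathbb R)\le Ce^{\rho\ell/2}$ when $\ell\le\varepsilon^{-3}$. For larger $\ell$, cut $[m,m')$ into pieces of length $\lfloor\varepsilon^{-3}\rfloor$ and a remainder, and apply (2.3).

*Step 2. Active intervals.*

Put $k_0=\lceil\varepsilon^{-1/100}\rceil$, so that $\rho k_0\le\varepsilon/20$. Write
$$E(m,m';s)=\sum_{m\le j<m'}\|s\beta^j\|^2 .$$
Call $[m,m')$ *active* for $s$ if $m'-m=uk_0$ for an integer $u\ge1$ and $E(m,m';s)\ge u$. Let $S$ be the set of such $s$. By (2.2) and Step 1,
$$\Lambda_{m,m'}(S)\le Ce^{\rho uk_0-\varepsilon u/10}\le Ce^{-\varepsilon u/20}. \tag{2.4}$$

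*Step 3. Rigid intervals.*

Call $[m,m')$, of length $\ell>k_0$, *rigid* for $s$ if
$$E(m'-k_0,m';s)\le1,\qquad E(m,m';s)>40\log\ell,$$
$$E(m'-i,m';s)\le40\log i\quad\text{for }k_0\le i<\ell .$$
Let $S$ be the set of such $s$. We claim that
$$\Lambda_{m,m'}(S)\le C\ell^{-120}. \tag{2.5}$$

Take $I\in\mathcal D_m$ and $s,s'\in S\cap I$, and suppose that $|s-s'|\ge\beta^{-(m'-k_0)}$. Choose the integer $t$ with $|s-s'|\beta^t\in[1,\beta)$. Then $m<t\le m'-k_0$, so $i=m'-t$ lies in $[k_0,\ell)$. By (1.1),
$$200\log i\le E(t,m';s-s')\le2E(t,m';s)+2E(t,m';s')\le160\log i,$$
which is impossible. Hence $S\cap I$ meets at most three intervals of $\mathcal D_{m'-k_0}$.

On $S$ we have $E(m,m'-k_0;s)>40\log\ell-1$. So (2.2) gives $\Lambda_{m,m'-k_0}(S)\le C\ell^{-120}$. By Step 1, $\Lambda_{m'-k_0,m'}(\mathbb R)\le C$. Now (2.5) follows from (2.3).

*Step 4. Summation.*

Given $s\in[1,\beta]$ and $k$, we decompose $[0,k)$ from the right. Let $m'$ be the current right endpoint.

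- If $m'\le k_0$, stop.
- If $m'>k_0$ and $E(m'-k_0,m';s)>1$, remove the last $k_0$ indices.
- Otherwise, let $\ell$ be the least integer in $(k_0,m']$ with $E(m'-\ell,m';s)>40\log\ell$, and remove the rigid interval $[m'-\ell,m')$. Such an $\ell$ exists by (1.1).

Merge consecutive blocks of the second kind. The result is an initial interval of length at most $k_0$, followed by active and rigid intervals, with no two active intervals adjacent.

The bounds (2.4), summed over $u$, total some $A_1\le C/\varepsilon$. The bounds (2.5), summed over $\ell>k_0$, total some $A_2\le Ck_0^{-119}\le C\varepsilon^{1.19}$. Hence $A_2(1+A_1)\le\frac12$. We apply (2.3) to each decomposition and sum over all decompositions and all $k$:
$$\sum_{k\ge1}\beta^k\int_1^\beta\prod_{j<k}\varphi(s\beta^j)\,ds\le C(k_0+1)(1+A_1)\sum_{r\ge0}\big(A_2(1+A_1)\big)^r<\infty .$$
By (2.1), the $k$th term on the left is at least $\int_{\beta^k}^{\beta^{k+1}}|\widehat\nu_{\beta,p}(t)|^2\,dt$. Therefore $\widehat\nu_{\beta,p}\in L^2(\mathbb R)$. ∎

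## 3. Collisions for Salem numbers close to 2

In this section $\beta$ is a Salem number of degree $d$. We prove the following estimate.

**Theorem 3.1.**

(a) *$U_k\le Ce^{\rho k/2}$ for all $k\ge1$.*

(b) *If $d\le\varepsilon^{-1/200}$, then $V_k\le Ce^{\rho k/2}$ for $1\le k\le\varepsilon^{-3}$.*

The two cases are treated together. Section 3.1 introduces a reference Markov chain, Section 3.2 finds the distribution of short subwords, and Section 3.3 deals with strings of zeros.

### 3.1. A Markov chain, read in both directions

Distinct elements of $\mathbb Z[\beta]$ differ by at least $1$ in some embedding. By packing, at most $(CR)^d$ of them have all their conjugates bounded by $R\ge1$.

Let $j\le k$ and $k\ge3$. The conjugates of $a_j$ other than $a_j$ itself are bounded by $3$ at $1/\beta$ and by $k$ on the unit circle. Consequently,
$$\#\{\text{values of }a_k\text{ in }[-3,3]\}\le(Ck)^d,\qquad a_j\ne0\ \Longrightarrow\ |a_j|\ge k^{-d}. \tag{3.1}$$

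If $|a_j|\ge B$, then $|a_{j+1}|\ge B$. So the words contributing to $U_k$ or $V_k$ have all their states in $(-B,B)$. For $|a|<B$, define
$$G(a)=\frac{\beta}{T(a)}\sum_{x\in\{0,\pm1\}}q(x)\,T(\beta a-x).$$
Also define
$$g(a)=\begin{cases}-1+\dfrac{21-3|a|}{20(1-|a|)},&|a|<\frac12,\\[2mm] -\dfrac{21}{20},&|a|\ge\frac12 .\end{cases}$$
A direct calculation gives
$$\int_{-1}^1g(a)(1-|a|)\,da=0. \tag{3.2}$$

**Lemma 3.2.** *We have $G=1+O(\varepsilon)$ on $(-B,B)$. Moreover:*

(i) *$G(a)=1+\varepsilon g(a)+O(\varepsilon^2)$ if $a$ is at distance at least $2\varepsilon$ from $\{0,\pm\frac12\}$;*

(ii) *$G(a)=1+0.55\,\varepsilon+O(\varepsilon^2)$ if $|a|\le\varepsilon^3$.*

*Proof.* We may take $a\ge0$. If $a\ge B/\beta$, only $x=1$ contributes. Since $T(\beta a-1)=\beta T(a)$ there, $G(a)=\beta^2q(1)$.

If $(B-1)/\beta\le a\le1/\beta$, then
$$G(a)T(a)=\beta\big[q(0)(B-\beta a)+q(1)(B-1+\beta a)\big].$$
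Expanding these two expressions in $\varepsilon$ gives (i).

If $a\le(B-1)/\beta$, then
$$G(a)T(a)=\beta\big[q(0)(B-\beta a)+2q(1)(B-1)\big],$$
which gives (ii), and also $G=1+O(\varepsilon)$ in that range.

The remaining range $[1/\beta,B/\beta]$ has length $O(\varepsilon)$. On it $T\ge\frac12$ and $G$ is uniformly Lipschitz. ∎

Consider the Markov chain on $(-B,B)$ which, from the state $a$, chooses the letter $x$ with probability
$$\frac{\beta q(x)T(\beta a-x)}{G(a)T(a)}$$
and moves to $\beta a-x$. Let $Q_a$ be the law of its letters when it starts at $a$. If a word $w$ of length $m$ leads through the states $a=y_0,y_1,\dots,y_m$ in $(-B,B)$, then
$$Q_a(w)=\beta^mq(w)\,\frac{T(y_m)}{T(a)}\prod_{j<m}G(y_j)^{-1}. \tag{3.3}$$
In particular $U_k\le V_k\le e^{C\varepsilon k}$, so we may assume that $k\ge1/\varepsilon$.

Let $\Xi=U_k$ in case (a) and $\Xi=V_k$ in case (b). We may also assume that $\Xi\ge1$. Let $W$ be the probability measure on $\{0,\pm1\}^k$ proportional to the terms of the sum defining $\Xi$. We write $\mathbb E$ for expectation under $W$.

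By (3.3), the relative entropy $K$ of $W$ with respect to $Q_0$ satisfies
$$K=\mathbb E\sum_{j<k}\log G(a_j)-\log\Xi\le C\varepsilon k. \tag{3.4}$$

We now read the word backwards. Put $b_j=\sum_{i\le j}\eta_i\beta^{i-j-1}$. Then $|b_j|<B$, $b_0=0$ and $b_{j-1}=\beta b_j-\eta_j$. Since $-\beta b_k$ is the conjugate of $a_k$ at $1/\beta$, the value of $a_k$ determines $b_k$. By (3.3),
$$W(\eta)\le\beta^kq(\eta)\le e^{C\varepsilon k}\,Q_{b_k}(\eta_k\cdots\eta_1).$$
Writing $H$ for Shannon entropy, we obtain
$$K':=\mathbb E\log\frac{W(\eta\mid a_k)}{Q_{b_k}(\eta_k\cdots\eta_1)}\le C\varepsilon k+H(a_k)\le C\varepsilon^{1/2}k. \tag{3.5}$$
Indeed, $H(a_k)=0$ in case (a). In case (b), (3.1) gives $H(a_k)\le d\log(Ck)\le\varepsilon^{-1/2}$.

### 3.2. The distribution of short subwords

Put
$$L=\big\lfloor\tfrac1{40}\log_2(1/\varepsilon)\big\rfloor,\qquad \ell=2L,\qquad \delta=2^{-L}\asymp\varepsilon^{1/40}.$$
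For $0\le j\le k-\ell$ let $w_j=\eta_{j+1}\cdots\eta_{j+\ell}$. Let $\overline W$ be the law of $w_j$ under $W$, averaged over these $j$.

A *forward switch* exchanges a pair of adjacent letters by one of the rules
$$(0,1)\leftrightarrow(1,-1),\qquad(0,-1)\leftrightarrow(-1,1).$$
A *backward switch* is the mirror image of a forward switch. Every switch preserves $I(w)=\sum_i(-1)^iw(i)\bmod3$, where $w(i)$ is the $i$th letter of $w$.

**Lemma 3.3.** *Two non-constant words of length $\ell\ge3$ with the same value of $I$ are joined by a sequence of switches.*

*Proof.* Identify the letters with residues modulo $3$. The switches generate the following move: add any one residue to both members of an adjacent pair of distinct letters. Such a move leaves that pair distinct. Among the three residues, at least one also makes each neighbouring pair distinct. Call the resulting move *spreading*.

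By spreading to the right, we first make the last pair distinct. Suppose now that the first $i-1$ letters are $0$, where $i\le\ell-3$. Spreading moves at $(\ell-1,\ell),\dots,(i+1,i+2)$ make the pair $(i,i+1)$ distinct. They keep the last pair distinct and do not change the first $i$ letters. A move at $(i,i+1)$ then makes the $i$th letter $0$, without touching the last pair.

In this way we reach a word $0\cdots0xyz$ with $xyz$ non-constant. Given $x-y+z$, the word $xyz$ is determined by the non-zero vector $(y-x,z-y)$. When one coordinate of this vector is non-zero, a move changes the other coordinate arbitrarily. So all these words are joined. ∎

**Lemma 3.4.** *For every non-constant $w$ we have $\overline W(w)\le5q(w)$. Moreover, there is $c\in[0,5]$ such that, for every function $f$ of the first $L$ letters with $|f|\le1$,*
$$\sum_{w\ \text{non-constant}}\overline W(w)f(w)=c\sum_wq(w)f(w)+O(\delta).$$

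*Proof.* By the chain rule, $K$ is a sum of $k$ non-negative one-step relative entropies. The expected relative entropy of the law of $w_j$ given $\eta_1\cdots\eta_j$, with respect to $Q_{a_j}$, is the sum of $\ell$ consecutive terms among them.

Pinsker's inequality and (3.4) therefore place $\overline W$ within $C\ell^{1/2}\varepsilon^{1/4}$, in total variation, of a mixture of the laws $Q_a$. By (3.5), the same argument applies to the reversal of $\overline W$, conditioning on $a_k$ and on the later letters.

Let $w,w'$ differ by a forward switch. Both words are non-constant. If $Q_a$ charges one of them, say $w$, with final state $y_\ell$, then
$$a=\sum_iw(i)\beta^{-i}+\beta^{-\ell}y_\ell,$$
and so $T(a)\ge\beta^{-\ell}$. The final states reached from $a$ by $w$ and by $w'$ differ by at most $2^\ell\varepsilon$. Since $T$ is $1$-Lipschitz, (3.3) gives, for every $a$,
$$\left|\frac{Q_a(w)}{q(w)}-\frac{Q_a(w')}{q(w')}\right|\le C8^\ell\varepsilon .$$

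Hence the ratio $\overline W/q$ changes by at most $C4^\ell\ell^{1/2}\varepsilon^{1/4}+C8^\ell\varepsilon$ under a switch of either kind. The paths in Lemma 3.3 may be taken of length at most $3^\ell$. Also $12^\ell\le\varepsilon^{-0.18}$ and $24^\ell\le\varepsilon^{-1/4}$. Thus there are $c_0,c_1,c_2\ge0$ such that
$$\big|\overline W(w)/q(w)-c_{I(w)}\big|\le\delta\qquad\text{for all non-constant }w.$$

Since $\varphi_\kappa(\frac13)\le\frac12$, the law of $I$ under $q$, given the first $L$ letters, is within $O(\delta)$ of uniform. The constant words have $q$-mass $O(\delta)$. So the non-constant words with a given value of $I$ have $q$-mass at least $\frac14$, and $c_i\le4+\delta$. Both assertions follow, with $c=(c_0+c_1+c_2)/3$. ∎

Put $v(w)=\sum_{i\le L}w(i)2^{-i}$. The identity $a_j=\sum_{i\le L}\eta_{j+i}\beta^{-i}+\beta^{-L}a_{j+L}$ gives
$$|a_j-v(w_j)|\le3\delta. \tag{3.6}$$

Under $q$, the law of $v$ is within $O(\varepsilon L)$ in total variation of the law of the difference of two independent uniform $L$-digit binary fractions. That difference can be coupled, to within $\delta$, with a variable of density $1-|a|$. It follows that every interval of length $O(\delta)$ has probability $O(\delta)$ for $v$. By (3.2), it also follows that
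$$\sum_wq(w)\,g(v(w))=O(\delta). \tag{3.7}$$

Call a time $j\in[0,k)$ *quiet* if $|a_j|\le\varepsilon^3$ in case (a), and if $a_j=0$ in case (b). A time that is not quiet is followed by at most
$$M=C\varepsilon^{-1/200}\log(1/\varepsilon)$$
consecutive zeros, because each zero multiplies the state by $\beta$. In case (b) this uses (3.1).

Put $\eta_i=0$ for $i\le0$. Call $j$ *exceptional* if one of the following holds:

- (E1) $\big||a_j|-\frac12\big|\le4\delta$;
- (E2) $|a_j|\le4\delta$ and $j$ is not quiet;
- (E3) $|a_j|\le4\delta$ and one of $\eta_{j-L+1},\dots,\eta_j$ is non-zero.

Whether $j$ is quiet or exceptional depends only on $\eta_1\cdots\eta_j$. Let $Z$ be the number of quiet times and $X$ the number of exceptional times.

**Lemma 3.5.** *We have $\mathbb EX\le C\varepsilon^{1/60}k$, and*
$$\mathbb E\sum_{j<k}\log G(a_j)\le0.55\,\varepsilon\,\mathbb EZ+C\varepsilon^{61/60}k. \tag{3.8}$$

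*Proof.* Since $k\ge1/\varepsilon$, we may discard the times within $M+\ell$ of either end.

Under (E1), the word $w_j$ is non-constant and $|v(w_j)|$ is within $7\delta$ of $\frac12$, by (3.6). Under (E3), the word $w_{j-L}$ is non-constant, and the binary value of its second half has modulus at most $7\delta$. By Lemma 3.4, each of these conditions holds at $O(\delta k)$ times on average. The same bound applies to (E2) when $w_j$ is non-constant.

If (E2) holds and $w_j$ is constant, then $w_j=0^\ell$. In that case a word $0^{\ell-1}(\pm1)$ begins within $M$ steps of $j$. By Lemma 3.4, there are $O(M\delta k)$ such times on average. Since $M\delta\le\varepsilon^{1/60}$, the first assertion follows.

For (3.8), we claim that
$$\log G(a_j)\le0.55\,\varepsilon\,\mathbf 1_{\{j\text{ quiet}\}}+\varepsilon\,g(v(w_j))\,\mathbf 1_{\{w_j\text{ non-constant}\}}+C\varepsilon\delta+C\varepsilon\,\mathbf 1_{\Omega_j}.$$
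Here $\Omega_j$ is the event that $j$ is exceptional, or that $w_j$ is non-constant with $|v(w_j)|\le3\delta$.

On $\Omega_j$ the claim is trivial. At a quiet time outside $\Omega_j$, the word $w_j$ is constant, and we use Lemma 3.2(ii). At any other time, Lemma 3.2(i) and (3.6) give
$$\log G(a_j)=\varepsilon g(v(w_j))+O(\varepsilon\delta).$$
If $w_j$ is constant at such a time, then it is $\pm1^\ell$, and $g(v(w_j))<0$. This proves the claim.

Summing over $j$ and applying Lemma 3.4 and (3.7) gives (3.8). ∎

### 3.3. Exits and leaps

It remains to cancel the term $0.55\,\varepsilon\,\mathbb EZ$. We shall do so with two lower bounds for $K$. Both come from the variational inequality
$$K\ge\mathbb EF-\log\int e^F\,dQ_0. \tag{3.9}$$

An *exit* is a non-zero letter $\sigma$ read at a quiet time. At a quiet state $a$, the chain makes an exit with probability
$$\frac{2\beta q(1)(B-1)}{G(a)T(a)}=\varepsilon+O(\varepsilon^2).$$
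If $\sigma$ is followed by $t$ letters $-\sigma$, the state becomes
$$\beta^{t+1}a-\sigma B(1-\varepsilon\beta^t). \tag{3.10}$$
This lies in $(-B,B)$ only if $\varepsilon\beta^t\le3$, and then its first term is $O(\varepsilon^2)$.

While $\varepsilon\beta^t\le0.49$, the state (3.10) has modulus at least $B/\beta$, so the next letter must again be $-\sigma$. Thus *an exit $\sigma$ forces a run of letters $-\sigma$, of length $t$ with $\beta^{-t}\le3\varepsilon$.* If the letter after a run of length $t$ is $\sigma$, the new state is
$$\beta^{t+2}a+\sigma B\big(\varepsilon\beta^{t+1}-(2\beta-1)\big). \tag{3.11}$$

At most one integer $t_*$ satisfies $|\varepsilon\beta^{t_*+1}-3|\le0.01$. If it exists, put $w_*=1(-1)^{t_*}1$. An exit is *short* if it is the first letter of an occurrence of $\pm w_*$, and *long* otherwise. If $t_*$ does not exist, every exit is long.

By (3.3), a short exit from a quiet state has probability at most
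$$(2+o(1))(\beta/4)^{t_*+2}\le(1+o(1))\beta^{-t_*-1}\le0.34\,\varepsilon .$$
So *a long exit from a quiet state has probability at least $0.65\,\varepsilon$.*

Let $N$ be the number of exits that are known to be long by time $k$.

**Lemma 3.6.** $K\ge0.64\,\varepsilon\,\mathbb EZ-5\,\mathbb EN-5$.

*Proof.* Say that an exit is *pending* if the letters read since it began form a non-empty proper prefix of $\pm w_*$. By (3.10), the state then has modulus at least $\frac15$, so the time is not quiet.

If an exit is pending at time $j$, let $f_j$ be the conditional $Q_0$-expectation of $\exp(-5\cdot\mathbf 1_{\{\text{this exit is long}\}})$. Otherwise put $f_j=1$. Let $Z_j$ count the quiet times before $j$, and let $N_j$ count the exits known to be long at time $j$. Put
$$Y_j=f_j\exp(0.64\,\varepsilon Z_j-5N_j).$$

At a time that is not quiet, the conditional expectation of $Y_{j+1}$ equals $Y_j$. At a quiet time it is at most
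$$Y_j\,e^{0.64\varepsilon}\big(1-0.65\,\varepsilon(1-e^{-5})\big)\le Y_j .$$
So $(Y_j)$ is a $Q_0$-supermartingale. Since $f_k\ge e^{-5}$, the lemma follows from (3.9) with $F=0.64\,\varepsilon Z-5N$. ∎

The step from $j$ to $j+1$ is a *leap* if $T(a_j)\ge\frac14$ and $T(a_{j+1})\le7\varepsilon$. From any state, the chain makes a leap with probability at most $60\varepsilon$. Let $N^*$ be the number of leaps made from exceptional times. Comparing one step at a time, we get
$$\int\exp\big(45N^*-60e^{45}\varepsilon X\big)\,dQ_0\le1 .$$
By (3.9) and Lemma 3.5,
$$K\ge45\,\mathbb EN^*-C\varepsilon^{61/60}k. \tag{3.12}$$

The next lemma shows that long exits are paid for by such leaps.

**Lemma 3.7.** $\mathbb EN\le\mathbb EN^*+1$.

*Proof.* We begin with an observation. Suppose that $\eta_{j+1}=\gamma$ is followed by $t$ letters equal to $\sigma'=\pm1$, where $\gamma\ne\sigma'$ and $\beta^{-t}\le3\varepsilon$. Then
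$$T(a_{j+1})\le2B\beta^{-t}\le7\varepsilon,\qquad a_j=\tfrac12(\gamma+\sigma')+O(\varepsilon).$$
So this step is a leap. It is made from an exceptional time unless
$$\gamma=-\sigma',\qquad j\text{ is quiet},\qquad\text{and}\quad\eta_{j-L+1}=\cdots=\eta_j=0. \tag{3.13}$$

Call a word a *relation* if its final state is $0$. Since $1/\beta$ is a conjugate of $\beta$, the reversal of a relation is a relation. The first non-zero letter of a relation is an exit, and so is followed by its negative. By reversal, the last non-zero letter is preceded by its negative.

*Case (a).* Here $W$ is supported on relations and is invariant under reversal. Consider a long exit $\sigma$ and the maximal run $(-\sigma)^t$ that follows it. By the previous paragraph this run cannot end the word, so it is followed by a letter $\gamma\ne-\sigma$.

Suppose that $\gamma=\sigma$ and that the next $L$ letters are zero, counting letters beyond $k$ as zero. Then the state (3.11) is $O(\delta)$. This forces $t=t_*$, so the exit is short, which is a contradiction.

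Hence, in the reversed word, the letter $\gamma$ is a leap for which (3.13) fails. Different exits give different leaps. So $N(\eta)\le N^*(\eta_k\cdots\eta_1)$, and $\mathbb EN\le\mathbb EN^*$.

*Case (b).* Here the quiet times are those at which the state is $0$. Every exit, except possibly the last, is followed by a first return to $0$. The letters from the exit up to that return form a relation $R$ whose first and last letters are non-zero.

The reversal of $R$ begins with an exit and its forced run. So $R$ ends with $\gamma(\sigma')^t(-\sigma')$, where $\gamma\ne\sigma'$ and $\beta^{-t}\le3\varepsilon$. The letter $\gamma$ exists within $R$, because the first two letters of $R$ differ. This letter is a leap.

If (3.13) holds, then $\gamma$ is the first letter of $R$, and $R=\pm1(-1)^t1$. By (3.11), $\varepsilon\beta^{t+1}=2\beta-1$. Thus $t=t_*$ and the exit is short.

So every long exit that is followed by a return yields its own leap from an exceptional time. Hence $N\le N^*+1$. ∎

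*Proof of Theorem 3.1.* Add $0.9$ times the inequality of Lemma 3.6 to $0.1$ times (3.12). By Lemma 3.7,
$$K\ge0.576\,\varepsilon\,\mathbb EZ-9-C\varepsilon^{61/60}k .$$
Together with (3.4) and (3.8), this gives
$$\log\Xi\le9+C\varepsilon^{61/60}k\le9+\rho k/2 .\qquad∎$$

## 4. The proofs of Theorems 1.1 and 1.3

*Proof of Theorem 1.1.* If $|p-\frac12|\le\sqrt\varepsilon/13$, then $\kappa(p)\le2\varepsilon/169\le\kappa/2$. Theorem 3.1(b) and (1.1) are exactly the hypotheses of Theorem 2.1. ∎

*Proof of Theorem 1.3.* Let $S_k=\sum_{j\le k}\xi_j\beta^{k-j}$ with fair digits, and let $S_k'$ be an independent copy. The probability $\mathbb P(S_k=S_k')$ is the mean value over $\mathbb R$ of $\prod_{j<k}\varphi_0(t\beta^j)$. Similarly, $\beta^{-k}U_k$ is the mean value of $\prod_{j<k}\varphi_\kappa(t\beta^j)$. Since $\varphi_0\le\varphi_\kappa$, the Cauchy–Schwarz inequality gives, for every $y$,
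$$\mathbb P(S_k-S_k'=y)\le\mathbb P(S_k=S_k')\le\beta^{-k}U_k .$$

If the two infinite sums differ by at most $\beta^{-k}$, then $|S_k-S_k'|\le B+1\le3$. By (3.1) and Theorem 3.1(a),
$$(\nu_\beta\times\nu_\beta)\{(x,y):|x-y|\le\beta^{-k}\}\le C(Ck)^d\beta^{-k}e^{\rho k/2}.$$
Letting $k\to\infty$, we obtain $\tau_{\nu_\beta}(2)\ge1-\rho/(2\log\beta)\ge1-\rho$. The Hausdorff dimension of a measure is at least its correlation dimension. ∎

**Remark 4.1.** The bound $V_k\le e^{C\varepsilon k}$ used no arithmetic, and it gives $1-\tau_{\nu_\beta}(2)=O(\varepsilon)$ for every $\beta$ near $2$. This order is attained at the multinacci numbers, the Pisot roots $\theta_n$ of $x^n=x^{n-1}+\cdots+1$. Their entropy is computed exactly in [GKT], but the following estimate suffices.

The blocks $10^n$ and $01^n$ have the same value in base $\theta_n$. They occur with total frequency $2^{-n}$, and overlapping pairs of them occur with frequency $4^{-n}$. A word with $D$ disjoint occurrences shares its value with at least $2^D$ words. So the Garsia entropy is at most $(1-2^{-n}+4^{-n})\log2$.

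Since $2-\theta_n\sim2^{-n}$ and $\log2>\frac23$, it follows that
$$\dim_H\nu_{\theta_n}\le1-\tfrac14(2-\theta_n)\qquad\text{for large }n .$$
Each $\theta_n$ is a limit of Salem numbers [Sa]. For large $n$, Theorem 1.3 shows that along these Salem numbers the lower limit of the dimension is strictly larger than $\dim_H\nu_{\theta_n}$.

## 5. Necessity of a logarithmic bound

In this section constants may depend on $\beta$ and $p$.

*Proof of Theorem 1.2.* (i) Write $\nu=\nu_{\beta,p}$. By (2.1), $|\widehat\nu(s\beta^i)|$ is non-increasing in $i$. The points $s\beta,\dots,s\beta^k$ are $(\beta-1)$-separated, and $\nu$ has compact support. The Plancherel–Pólya inequality therefore gives
$$k\,|\widehat\nu(s\beta^k)|^2\le C\|\widehat\nu\|_2^2 .$$
Since $p\ne\frac12$, we have $\varphi_{\kappa(p)}(x)\ge e^{-C\|x\|^2}$. Hence
$$|\widehat\nu(s\beta^k)|^2\ge c\exp\Big(-C\sum_{j=0}^{k-1}\|s\beta^j\|^2\Big).$$
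Comparing the two bounds proves (i).

(ii) By Minkowski's theorem, $\mathbb Z[\beta]$ contains a Pisot number of degree $d$. Take a power $\alpha$ of it such that $1\le\alpha\le D^C$ and all other conjugates of $\alpha$ are bounded by $D^{-1/2}$.

Traces are integers, so $\|\alpha\beta^j\|\le dD^{-1/2}$ for $j\ge0$. For $j<0$ we use $\|\alpha\beta^j\|\le\min\{1,\alpha\beta^j\}$. Together these give
$$\sum_{-\infty<j\le D}\|\alpha\beta^j\|^2\le C\log D .$$
Put $y=\alpha F(\beta)$. By the triangle inequality in $\ell^2$,
$$\sum_{j\le0}\|y\beta^j\|^2\le CN^2\log D .$$

Let $r>0$ be the maximum of $|F(\zeta)|$ over the conjugates of $\beta$ on the unit circle. We may assume that $r<\frac12$. Taking traces again, $\|y\beta^j\|\le N\beta^{-j}+dr$ for $j\ge0$. With $k=\lfloor r^{-2}\rfloor$, we conclude that
$$\sum_{-\infty<j<k}\|y\beta^j\|^2\le CN^2\log D .$$

The norm of $y$ is a non-zero integer, so $|y|\ge1/N$. Hence there is an integer $i\le C\log(2N)$ such that $s=|y|\beta^i\in[1,\beta]$. Either $k\le i$, or part (i), applied to $s$ with $k-i$ terms, gives $\log(k-i)\le CN^2\log D$. In both cases $k\le D^{CN^2}$ after enlarging $C$, and (ii) follows. ∎

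We close with two questions.

(i) Does (1.1) hold for $\beta_n$ when $n$ is large? If so, Theorem 1.1 and [Fe] show that $\nu_{\beta_n}$ is absolutely continuous and yet satisfies the multifractal formalism on a non-degenerate interval.

(ii) Assume (1.1) for $\beta_n$, and fix $q<3$. Does the density of $\nu_{\beta_n}$ belong to $L^q$ for all large $n$? By [FW], the exponent $3$ could not be increased.

## References

[BS] A. I. Bufetov and B. Solomyak, *On the modulus of continuity for spectral measures in substitution dynamics*, Adv. Math. 260 (2014).

[BV] E. Breuillard and P. P. Varjú, *Entropy of Bernoulli convolutions and uniform exponential growth of linear groups*, J. Anal. Math. 140 (2020).

[CFMZ1] G. Cheng, X. Fang, X. Ma and H. Zhang, *Strict Hausdorff-dimension drop for quartic Salem Bernoulli convolutions*, arXiv:2610.12072.

[CFMZ2] G. Cheng, X. Fang, X. Ma and H. Zhang, *Absolute continuity and sharp integrability thresholds for algebraic Bernoulli convolutions outside the Salem case*, arXiv:2612.39357. Section 1.4 there describes related work of Kittle–Kogler, Cohen and Hokanson.

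[CFMZ3] G. Cheng, X. Fang, X. Ma and H. Zhang, *Dimension drop and entropy rigidity for Salem Bernoulli convolutions*, arXiv:2612.50719.

[Er] P. Erdős, *On a family of symmetric Bernoulli convolutions*, Amer. J. Math. 61 (1939).

[Fe] D.-J. Feng, *Multifractal analysis of Bernoulli convolutions associated with Salem numbers*, Adv. Math. 229 (2012); arXiv:1111.2414.

[FW] D.-J. Feng and Y. Wang, *Bernoulli convolutions associated with certain non-Pisot numbers*, Adv. Math. 187 (2004).

[Ga] A. M. Garsia, *Arithmetic properties of Bernoulli convolutions*, Trans. Amer. Math. Soc. 102 (1962).

[GKT] P. J. Grabner, P. Kirschenhofer and R. F. Tichy, *Combinatorial and arithmetical properties of linear numeration systems*, Combinatorica 22 (2002).

[KPV] V. Kleptsyn, M. Pollicott and P. Vytnova, *Uniform lower bounds on the dimension of Bernoulli convolutions*, arXiv:2102.07714.

[MS] J. Marshall-Maldonado and B. Solomyak, *Quantitative weak mixing for typical Salem substitution suspension flows*, arXiv:2601.15035, Appendix B.

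[OA] OpenAI, *Arithmetic classification and non-Pisot singularity for Bernoulli convolutions*, preprint, October 2026, github.com/openai/math.

[PSS] Y. Peres, W. Schlag and B. Solomyak, *Sixty years of Bernoulli convolutions*, in Fractal Geometry and Stochastics II, Birkhäuser, 2000.

[Sa] R. Salem, *Algebraic Numbers and Fourier Analysis*, Heath, 1963.

[So] B. Solomyak, *On the random series $\sum\pm\lambda^n$ (an Erdős problem)*, Ann. of Math. 142 (1995).
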